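# Maximum net power of engines driven by active particles with hidden states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest net power that an isothermal engine can draw from active particles whose self-propulsion it can neither observe nor steer. For any stationary self-propulsion process of finite variance, in any dimension and at any Péclet number, it equals the thermal energy times the relative entropy rate of active with respect to passive trajectories. The upper bound follows from a fluctuation theorem and covers ratchets, cyclic engines, interacting particles and feedback devices charged for their own operation. It is approached arbitrarily closely by a periodically driven array of springs that makes no measurement. The same value is the gross output of ideal Bayesian force feedback, so none of that output need be lost to the cost of control. We evaluate the limit for run-and-tumble and active Ornstein-Uhlenbeck particles, and prove the conjectured optimality of the boundary-update protocol.

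---

A water wheel needs no information about the stream that turns it. A microscopic engine driven by swimmers [1,2] faces a harder task, since its driving force changes direction at random and is masked by thermal noise. Cocconi, Knight and Roberts [3] showed that an ideal controller which sees only the position of an active particle should oppose it with half the posterior mean of its self-propulsion. They derived asymptotic expressions for the resulting power at small and large Péclet number, and proposed this power as a benchmark for realistic engines.

That proposal leaves two questions open. Does the benchmark bound engines, such as ratchets, that exchange heat and work with the particle? And can it be reached once the controller is paid for? The available evidence on the second question is discouraging. For the autonomous controller of Ref. [4], dissipation diverges as the measurement becomes exact, and the linearised protocol returns at most about 8% of its operating cost. Later studies treat particular piston and trap engines that measure the self-propulsion [5,6], trap protocols following one position measurement [7], and inference from boundary crossings [8]. General second laws for active systems [9,10] contain terms that depend on the potential or protocol in use.

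Here, we answer both questions in the affirmative for generic self-propulsion. Our main result, Eq. (14), gives the exact supremum of the *net* power of isothermal engines in terms of the statistics of the free particle alone.

*Definition of the optimal power —* We set the friction coefficient to one, so that the diffusivity $D$ is also the thermal energy of the bath. The position $x\in\mathbb R^d$ obeys

$$dx=(w+F)\,dt+\sqrt{2D}\,dB, \tag{1}$$

where $B$ is a standard Wiener process and $F$ is the applied force. The self-propulsion $w$ is any measurable stationary process that is independent of $B$, is unaffected by $F$, and has $\sigma^2=\mathbb E|w|^2<\infty$. Several particles are described by enlarging $d$. The drift-subtracted displacement

$$y_t=x_t-x_0-\int_0^tF\,ds=\int_0^t w\,ds+\sqrt{2D}\,B_t \tag{2}$$

does not depend on the force. We write $\mathbb E$ for averages with activity and $\mathbb E_0$ for averages with $w=0$.

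A feedback protocol in the sense of Ref. [3] is a square-integrable force depending on the past of $y$. Its gross output is the Itô integral $-\int_0^TF\cdot dx$. With $m_t=\mathbb E[w_t|\{y\}_0^t]$, the mean output is

$$\int_0^T\mathbb E\left[\tfrac14|m_t|^2-\left|F_t+\tfrac12m_t\right|^2\right]dt, \tag{3}$$

which recovers the optimal protocol $F^*=-m/2$ of Ref. [3]. Along a single trajectory, this protocol delivers

$$W_T^*=\frac12\int_0^T m\cdot dy-\frac14\int_0^T|m|^2dt. \tag{4}$$

We now use the likelihood-ratio theorem of Duncan and Kailath [11,12]. For $w$ independent of $B$ with $\mathbb E\int_0^T|w|^2dt<\infty$, the active and passive laws of $\{y\}_0^T$ are equivalent, and the density of the first with respect to the second is $\Lambda_T=\exp[\frac1{2D}\int m\cdot dy-\frac1{4D}\int|m|^2dt]$. Comparison with Eq. (4) gives

$$W_T^*=D\ln\Lambda_T. \tag{5}$$

Hence $\mathbb E W_T^*=DH_T$, where $H_T=\mathbb E\ln\Lambda_T$ is the relative entropy of active with respect to passive paths. By stationarity, increasing $t$ amounts to conditioning on a longer past, so $\mathbb E|m_t|^2$ is nondecreasing. It is also at most $\sigma^2$. The limit

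$$P^*\equiv D\lim_{T\to\infty}\frac{H_T}{T}=\frac14\lim_{t\to\infty}\mathbb E|m_t|^2 \tag{6}$$

therefore exists. The reference ensemble is the passive one rather than the time-reversed one, which explains why time-symmetric trajectories can yield work [3]. Work has previously been related to log-likelihoods for discrete information engines [13], and filtering theory has been applied to thermal Maxwell demons [14].

*A bound for generic engines —* Let $W_T$ be the net work that a device delivers up to time $T$, with all work supplied to it subtracted. We call the device an *isothermal engine* if it has two properties.

(i) *It has no direct access to $w$.* The work $W_T$ is a function of $\{y\}_0^T$ and of a random element $\zeta$ independent of $(w,B)$, which comprises the initial state and the engine's own noise. Neither this function nor the law of $\zeta$ changes when activity is switched off.

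(ii) *It obeys the fluctuation theorem when the particle is passive.* There is a constant $C$ such that $\mathbb E_0e^{W_T/D}\le C$ for all $T$.

The standard models of stochastic thermodynamics have both properties. Let $z$ collect the engine's coordinates, possibly including $x$, and let

$$dz=G\,dx+M(f-\nabla U)\,dt+\sqrt{2DM}\,dB',\qquad F=G^{\top}(f-\nabla U). \tag{7}$$

Here $U(z,t)$ is a potential, $f(z,t)$ a load, $G(t)$ a coupling matrix, $M(t)\ge0$ a mobility matrix and $B'$ an independent Wiener process. Any time dependence is periodic. The net work is $W_T=-\int\partial_tU\,dt-\int f\circ dz$, with $\circ$ the Stratonovich product. This quantity is not controlled by Eq. (3).

Substituting $dx=dy+F\,dt$ turns Eq. (7) into a closed equation driven by $y$ and $B'$, which we assume to be well posed. This gives (i). For $w=0$, it describes a diffusion with mobility $GG^\top+M$ that satisfies the Einstein relation. If $z$ starts in the Boltzmann state, the integral fluctuation theorem [15] states that $\mathbb E_0e^{W_T/D}=Z_T/Z_0$, with $Z_t=\int e^{-U(z,t)/D}dz$. Periodicity then gives (ii). A sensor or memory at the bath temperature is included by adding its coordinates to $z$ and its driving to $f$ or $U$.

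By (i), the active law of $(\{y\}_0^T,\zeta)$ has density $\Lambda_T$ with respect to the passive law. By Eq. (5), this density is $e^{W_T^*/D}$. Every isothermal engine thus satisfies

$$\mathbb E\,e^{(W_T-W_T^*)/D}=\mathbb E_0\,e^{W_T/D}\le C, \tag{8}$$

where $W_T$ and $W_T^*$ are evaluated on the same realisation of $w$ and $B$. For Eq. (7) after a whole number of periods, the left-hand side equals one. Jensen's and Markov's inequalities give, for all $T$ and $\lambda$,

$$\mathbb E W_T\le DH_T+D\ln C,\qquad \mathbb P(W_T\ge W_T^*+\lambda D)\le Ce^{-\lambda}. \tag{9}$$

No isothermal engine therefore has a long-time mean power above $P^*$. Even on single trajectories, it is exponentially unlikely to beat the Bayesian protocol by many thermal energies. A related use of the fluctuation theorem, as a Kraft inequality for tape-driven engines, appears in Ref. [16].

For $\mathcal N$ particles with independent, identically distributed self-propulsions, $H_T$ is additive, and conservative interactions can be absorbed into $U$. The total power is then at most $\mathcal N$ times the single-particle $P^*$, whatever collective behaviour those interactions produce.

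*Warm-up: A single spring —* To approach the bound, an engine must retain the fluctuations of $y$ without dissipating in the process. Consider a spring with extension $q\in\mathbb R^d$ and energy $|q|^2/2$, wound by the particle through an ideal transmission of variable ratio $g(t)$:

$$dq=g\,dx,\qquad F=-gq. \tag{10}$$

This is Eq. (7) with $G=g\,\mathbb 1$ and $M=f=0$. Since $d(|q|^2/2)=-F\circ dx$, the energy of the spring comes entirely from the particle, and varying $g$ does no work.

We wind for a time $\tau$ with $g(t)=[2(t+\delta)]^{-1/2}$, where $\delta>0$. This choice adapts the time-dependent couplings used to absorb a light pulse into a cavity [17]. Equation (10) becomes $dq=g\,dy-g^2q\,dt$, that is, $d(\sqrt{t+\delta}\,q)=dy/\sqrt2$. Hence

$$q(\tau)=\sqrt\epsilon\,q(0)+\sqrt{1-\epsilon}\;Y,\qquad Y=\frac{y_\tau}{\sqrt{2\tau}},\qquad \epsilon=\frac{\delta}{\tau+\delta}. \tag{11}$$

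For small $\epsilon$, the spring's initial state is replaced by the increment of $y$. For a passive particle, $Y$ is centred Gaussian with variance $D$ per component, which is exactly the Boltzmann law of the spring. No blank memory is needed, and thermal noise leaves nothing to erase.

For an active particle, the wound spring is out of equilibrium. Its excess free energy is $D$ times the relative entropy of its law with respect to the Boltzmann law. This can be converted to work by the standard procedure of a sudden change of potential followed by a slow return [18]. The procedure depends on the *law* of $q$ but not on its value, so it involves no measurement.

As an example, take $d=1$, $\mathbb Ew=0$ and $\mathbb E[w_tw_0]=\sigma^2e^{-\mu|t|}$, and define ${\rm Pe}=\sigma^2/(\mu D)$. Then $\mathbb EY^2=D(1+\chi)$, with $\chi={\rm Pe}\,[1-(1-e^{-\mu\tau})/(\mu\tau)]$. Since the Gaussian maximises entropy at fixed variance, the free energy stored per unit winding time as $\epsilon\to0$ is at least

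$$\frac{D}{2\tau}\left[\chi-\ln(1+\chi)\right]. \tag{12}$$

This is positive at every ${\rm Pe}>0$. For $\mu\tau=2$ and ${\rm Pe}\to0$, it is already a fraction $(1+e^{-2})^2/2\approx0.64$ of the optimal powers in Eqs. (15) and (16) below.

*An optimal engine without measurement —* A single spring discards the correlations between successive increments, and it idles during discharge. We remove both losses by using $R$ banks of $N$ springs each.

During an interval $\Theta=N\tau$, the springs of one bank are wound in turn, and each is clamped while it waits. The bank then holds $N$ consecutive increments of $y$. It is disconnected and discharged over a time $(R-1)\Theta$, using a joint potential for its $N$ springs, while the particle winds the other banks. One bank finishes every $\Theta$, so a slow discharge costs no power.

Let $H^{(N)}_\Theta$ be the relative entropy of these $N$ increments with respect to their passive law. In SM Sec. SI we prove that, for every $N$, $\Theta$ and $\eta>0$, there is an engine of this form with finitely many springs, bounded transmission ratio and finite period for which

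$$\liminf_{T\to\infty}\frac{\mathbb EW_T}{T}\ge\frac{DH_\Theta^{(N)}}{\Theta}-\eta. \tag{13}$$

All work spent on changing the potentials is included. We also show that $H^{(N)}_\Theta\to H_\Theta$ along $N=2^k$. Taking first $\Theta$ and then $N$ large, and combining Eq. (13) with Eq. (9), we obtain our main result,

$$\boxed{\;\sup_{\text{isothermal engines}}\ \limsup_{T\to\infty}\frac{\mathbb EW_T}{T}=P^*=D\lim_{T\to\infty}\frac{H_T}{T}\;} \tag{14}$$

The supremum is unchanged if only engines that follow a fixed periodic schedule are allowed. The control costs found in Ref. [4] are thus properties of a particular design, and do not limit the net power that can be extracted.

*Exact results at all Péclet numbers —* By Eq. (6), $4P^*$ equals $\sigma^2$ minus the steady-state filtering error. Classical filtering results [19,20], rederived in SM Sec. SII, therefore become sharp limits on engines.

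For a one-dimensional run-and-tumble (RnT) particle with $w=\pm\sigma$ and switching rate $\mu/2$,

$$P^*_{\rm RnT}=\frac{\sigma^2}{4}\,\frac{K_1(1/{\rm Pe})-K_0(1/{\rm Pe})}{K_1(1/{\rm Pe})+K_0(1/{\rm Pe})}, \tag{15}$$

where $K_0$ and $K_1$ are modified Bessel functions. The ratio $4P^*/\sigma^2$ behaves as ${\rm Pe}/4$ at small Pe. This agrees with Eq. (17) of Ref. [3], whose RnT Péclet number is twice ours. At large Pe the ratio is $1-2\ln({\rm Pe})/{\rm Pe}+\mathcal O(1/{\rm Pe})$. Reference [3] conjectured that its boundary-update protocol, which registers only exits from an interval of length $L$, becomes optimal at all Pe as $L\to0$. We prove this in SM Sec. SIII.

For a one-dimensional active Ornstein-Uhlenbeck (AOU) particle,

$$P^*_{\rm AOU}=\frac{\sigma^2}{4}\,\frac{\sqrt{1+{\rm Pe}}-1}{\sqrt{1+{\rm Pe}}+1}. \tag{16}$$

The asymptotes of $4P^*/\sigma^2$ are ${\rm Pe}/4$ and $1-2/\sqrt{\rm Pe}$. They exceed, and so correct, the values ${\rm Pe}/16$ and $1-8/\sqrt{\rm Pe}$ given as upper bounds in Eqs. (23) and (31) of Ref. [3]. SM Sec. SII confirms this with an explicit linear protocol.

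For active Brownian and isotropically tumbling particles of fixed speed $\sigma$ in $d$ dimensions, with orientational relaxation rate $\mu$, we find

$$\frac{\sqrt{1+{\rm Pe}/d}-1}{\sqrt{1+{\rm Pe}/d}+1}\le\frac{4P^*}{\sigma^2}\le\frac{\rm Pe}{4+{\rm Pe}}. \tag{17}$$

The right-hand side caps the power per particle of every torque-free isothermal ratchet driven by such swimmers. At small Pe, this cap is far below the value $\sigma^2/4$ available when $w$ is observed.

Finally, let $w$ be a centred scalar process with rational spectral density $S(\omega)$. The best causal linear filter has error $2D\int_{-\infty}^\infty\frac{d\omega}{2\pi}\ln[1+S/(2D)]$ [21], and it is optimal among all filters if $w$ is Gaussian. With $D_\omega=D+S(\omega)/2$, it follows that

$$P^*\ge\int_0^\infty\frac{d\omega}{2\pi}\left[D_\omega-D-D\ln\frac{D_\omega}{D}\right], \tag{18}$$

with equality for Gaussian $w$. The integral is the free-energy flux of a classical channel whose modes have thermal energies $D_\omega$. Equation (14) is in this sense the counterpart for active matter, including its non-Gaussian fluctuations, of the Landsberg limit for solar energy conversion [22].

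*Conclusion —* The net power available from active particles with hidden states is set by how quickly their trajectories can be told apart from passive ones. No isothermal engine exceeds this limit, and engines that measure nothing approach it.

The bound assumes that the engine does not act on the self-propulsion, so it excludes aligning torques. Our construction uses ideal transmissions and clamps and, as is usual for cyclic engines, a prescribed clock. Its size grows as the limit is approached. We have not determined the best power at a given size, nor whether time-independent overdamped ratchets can approach $P^*$.

---

# Supplementary Material

## SI. Net power of the spring engine

This section proves Eq. (13) and the convergence of $H_\Theta^{(N)}$. No quasistatic limit is assumed.

Let $n=Nd$, and let $Y\in\mathbb R^n$ have components $(y_{k\tau}-y_{(k-1)\tau})/\sqrt{2\tau}$ for $k=1,\dots,N$. Its passive law $\pi$ is centred Gaussian with covariance $D\mathbb 1$, which is the Boltzmann law of a bank with energy $|q|^2/2$. By stationarity, the increments in every later block of length $\Theta$ have the same active law as $Y$.

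### A. Definition of the cycle

The Donsker-Varadhan formula [23] states that

$$H_\Theta^{(N)}=\sup_\phi\left\{\mathbb E\phi(Y)-\ln\int e^{\phi}d\pi\right\}, \tag{S1}$$

where $\phi$ ranges over bounded continuous functions. Each of these is a bounded pointwise limit of smooth, compactly supported functions. By dominated convergence, the latter suffice. Fix one such $\phi$ and an integer $J$, and define

$$U_j(q)=\tfrac12|q|^2-D\theta_j\phi(q),\qquad\theta_j=1-j/J,\qquad j=0,\dots,J. \tag{S2}$$

Each bank repeats the following cycle.

1. In the harmonic potential $U_J$ and with $M=0$, its springs are wound one after another as in Eq. (11). This takes a time $\Theta$ and does no work.
2. The bank is disconnected ($G=0$), and the potential is switched to $U_0$.
3. For $j=0,\dots,J-1$, the bank relaxes in $U_j$ with $M=\mathbb 1$ for a time $s=(R-1)\Theta/J$. The potential is then switched to $U_{j+1}$.

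The period is $R\Theta$. Successive banks are offset by $\Theta$, so exactly one spring is attached to the particle at any time. Initially, each bank is in the Boltzmann state of its current potential.

Property (i) holds by construction. For a passive particle, the dynamics between switches preserve the current Boltzmann weight. In particular, this holds for the winding equation $dq=-g^2q\,dt+g\sqrt{2D}\,dB$. At a switch, the factor $e^{-\Delta U/D}$ in $e^{W_T/D}$ converts the old weight into the new one. Thus $\mathbb E_0e^{W_T/D}=Z_T/Z_0$, which takes finitely many values, and (ii) holds.

Let $q_{\rm in}$ and $q_{\rm out}$ be the states before and after winding, and let $q_j$ be the state after relaxation in $U_j$. Then $q_{\rm out}=\sqrt\epsilon\,q_{\rm in}+\sqrt{1-\epsilon}\,Y$, and the net work of one cycle is

$$W_{\rm cyc}=D\phi(q_{\rm out})-\frac DJ\sum_{j=0}^{J-1}\phi(q_j). \tag{S3}$$

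### B. Error estimates

We first bound second moments uniformly over cycles. During relaxation, Itô's formula gives

$$\frac{d}{dt}\mathbb E|q|^2=-2\mathbb E|q|^2+2D\theta_j\mathbb E[q\cdot\nabla\phi]+2Dn\le-\mathbb E|q|^2+c, \tag{S4}$$

with $c=D^2\|\nabla\phi\|_\infty^2+2Dn$. Set $b=\max(c,4\mathbb E|Y|^2)$ and take $\epsilon\le1/4$. The initial Boltzmann states are stationary under relaxation, so they satisfy $\mathbb E|q|^2\le c\le b$. Relaxation preserves the bound $\mathbb E|q|^2\le b$ by Eq. (S4). So does a complete winding stage, because

$$\mathbb E|q_{\rm out}|^2\le2\epsilon b+2\mathbb E|Y|^2\le b.$$

This step does not require $q_{\rm in}$ and $Y$ to be independent. Using $1-\sqrt{1-\epsilon}\le\epsilon$, we obtain in every cycle

$$|\mathbb E\phi(q_{\rm out})-\mathbb E\phi(Y)|\le\|\nabla\phi\|_\infty\,\mathbb E|q_{\rm out}-Y|\le2\|\nabla\phi\|_\infty\sqrt{\epsilon b}. \tag{S5}$$

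Next, let $\psi(\theta)=\ln\int e^{\theta\phi}d\pi$. The Boltzmann average of $\phi$ in $U_j$ is $\psi'(\theta_j)$. We use the following ergodic theorem [24]. Consider a diffusion with nondegenerate additive noise and a smooth drift $v$ obeying $q\cdot v(q)\le c_1-c_2|q|^2$, with $c_2>0$. Started from $q$, the mean of a bounded observable after a time $s$ differs from its stationary value by at most $A(1+|q|^2)e^{-\kappa s}$, for some constants $A,\kappa>0$.

The $J$ drifts $-\nabla U_j$ satisfy these hypotheses, and the noise acting during a relaxation is independent of the state at its start. Hence

$$|\mathbb E\phi(q_j)-\psi'(\theta_j)|\le A(1+b)e^{-\kappa s}, \tag{S6}$$

with $A$ and $\kappa$ independent of $j$, $\epsilon$, $R$ and the cycle.

Finally, $\psi(0)=0$, and $\psi'$ is nondecreasing with $|\psi'|\le\|\phi\|_\infty$. Its upper Riemann sum therefore satisfies

$$\frac1J\sum_{j=0}^{J-1}\psi'(\theta_j)\le\psi(1)+\frac{2\|\phi\|_\infty}{J}. \tag{S7}$$

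Substituting Eqs. (S5)–(S7) into Eq. (S3) gives

$$\frac{\mathbb EW_{\rm cyc}}{D}\ge\mathbb E\phi(Y)-\psi(1)-2\|\nabla\phi\|_\infty\sqrt{\epsilon b}-\frac{2\|\phi\|_\infty}{J}-A(1+b)e^{-\kappa(R-1)\Theta/J}. \tag{S8}$$

Choose $\phi$ within $\eta\Theta/(4D)$ of the supremum in Eq. (S1), which is finite by Sec. C below. Then choose $\epsilon$, $J$ and $R$, in that order, so that each of the three error terms is at most $\eta\Theta/(4D)$. Every complete cycle now yields at least $DH_\Theta^{(N)}-\eta\Theta$ on average.

By time $T$, the banks have completed $T/\Theta+\mathcal O(R)$ cycles. There are at most $2R$ incomplete cycles, each contributing at most $2D\|\phi\|_\infty$ in magnitude. This proves Eq. (13).

### C. Refinement of the sampling

Fix $\Theta$, and let $\mathcal F_k$ be the $\sigma$-algebra generated by the increments for $N=2^k$. These $\sigma$-algebras increase with $k$, and they generate the whole path because $y$ is continuous. The likelihood ratio of the increments is $\Lambda^{(k)}=\mathbb E_0[\Lambda_\Theta|\mathcal F_k]$, which tends to $\Lambda_\Theta$ almost surely by martingale convergence.

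Jensen's inequality gives $H_\Theta^{(N)}=\mathbb E_0[\Lambda^{(k)}\ln\Lambda^{(k)}]\le H_\Theta\le\sigma^2\Theta/(4D)$. Since $u\ln u\ge-1/e$, Fatou's lemma gives $\liminf_kH^{(N)}_\Theta\ge H_\Theta$. Hence $H_\Theta^{(N)}\to H_\Theta$, which completes the proof of Eq. (14).

## SII. Exponentially correlated self-propulsion

Here we derive Eqs. (15)–(17). Suppose that $w$ has finite fourth moments and that $w_t+\mu\int_0^tw\,ds$ is a martingale. This covers RnT, active Brownian and AOU particles. The filtering equation [12, Chap. 8] then reads

$$dm=-\mu m\,dt+\frac{\Sigma}{2D}(dy-m\,dt), \tag{S9}$$

where $\Sigma$ is the posterior covariance matrix of $w$, and $(y-\int m\,dt)/\sqrt{2D}$ is a standard Wiener process, denoted $\bar B$. Let $r(t)=\mathbb E|m_t|^2/\sigma^2$, which converges to $r=4P^*/\sigma^2$ by Eq. (6). Itô's formula and the law of total variance give

$$\dot r(t)=-2\mu r(t)+\frac{\mathbb E\,{\rm Tr}\,\Sigma^2}{2D\sigma^2},\qquad\mathbb E\,{\rm Tr}\,\Sigma=\sigma^2[1-r(t)]. \tag{S10}$$

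### A. Particles of fixed speed

The Cauchy-Schwarz and Jensen inequalities give $\mathbb E\,{\rm Tr}\,\Sigma^2\ge\sigma^4[1-r(t)]^2/d$. If $|w|=\sigma$, we also have ${\rm Tr}\,\Sigma^2\le({\rm Tr}\,\Sigma)^2\le\sigma^2\,{\rm Tr}\,\Sigma$. The long-time average of $\dot r$ vanishes, so Eq. (S10) yields

$$\frac{\rm Pe}{d}(1-r)^2\le4r\le{\rm Pe}\,(1-r). \tag{S11}$$

Solving for $r\in[0,1]$ gives Eq. (17).

### B. RnT particle

For $w=\pm\sigma$, we have $\Sigma=\sigma^2-m^2$. Equation (S9) then closes in terms of $u=m/\sigma$, giving Wonham's filter [19],

$$du=-\mu u\,dt+\sqrt{\mu{\rm Pe}/2}\,(1-u^2)\,d\bar B. \tag{S12}$$

The scale density $\exp\{2/[{\rm Pe}(1-u^2)]\}$ is not integrable at $u=\pm1$, and the speed measure is finite. The diffusion is therefore ergodic, with stationary density proportional to $(1-u^2)^{-2}\exp\{-2/[{\rm Pe}(1-u^2)]\}$. Substituting $u=\tanh(Q/2)$, we find

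$$r=\mathbb Eu^2=\frac{\int_0^\infty(\cosh Q-1)\,e^{-\cosh Q/{\rm Pe}}\,dQ}{\int_0^\infty(\cosh Q+1)\,e^{-\cosh Q/{\rm Pe}}\,dQ}. \tag{S13}$$

Equation (15) follows from $K_\nu(a)=\int_0^\infty\cosh(\nu Q)\,e^{-a\cosh Q}dQ$.

### C. AOU particle

For Gaussian $w$ in one dimension, $\Sigma$ is deterministic [20]. The lower bound in Eq. (S11) is then an equality, $4r={\rm Pe}(1-r)^2$, and its solution is Eq. (16).

That this power is attainable can be checked without filtering theory. Let $\rho=\sqrt{1+{\rm Pe}}$, and define $X$ by $dX=-\mu\rho X\,dt+dy$. In the steady state,

$$\mathbb E[wX]=\frac{\sigma^2}{\mu(1+\rho)}=D(\rho-1),\qquad\mathbb EX^2=\frac{D+\mathbb E[wX]}{\mu\rho}=\frac D\mu. \tag{S14}$$

The protocol $F=-\mu(\rho-1)X/2$ thus has mean power $-\mathbb E[F(w+F)]=\mu D(\rho-1)^2/4$, which equals Eq. (16).

## SIII. Optimality of the boundary-update protocol

Consider the RnT particle, and let $\ell=L/2$. Set $t_0=0$, and let $t_{k+1}$ be the first time after $t_k$ at which $|y-y_{t_k}|=\ell$. The Bayesian update of Ref. [3] uses only the sides through which the particle exits, and computes $\hat m_k=\mathbb E[w_{t_k}|y_{t_1},\dots,y_{t_k}]$. Between exits, the estimate relaxes under the prior dynamics. The force is therefore

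$$F_t=-\tfrac12\hat m_ke^{-\mu(t-t_k)},\qquad t_k\le t<t_{k+1}. \tag{S15}$$

We show that its long-time mean power $P_L$ tends to $P^*_{\rm RnT}$ as $L\to0$.

### A. Exit times

By the strong Markov property and reflection symmetry, the durations $t_{k+1}-t_k$ are independent copies of $\Delta=t_1$. Let $h=\mathbb E\Delta$ and take $\ell<D/\sigma$. Inside the interval, $y^2$ has drift $2D+2yw$, which lies within $2\sigma\ell$ of $2D$. Optional stopping gives

$$\frac{\ell^2}{2D+2\sigma\ell}\le h\le\bar h\equiv\frac{\ell^2}{2D-2\sigma\ell}. \tag{S16}$$

The same argument bounds the mean exit time from any starting state by $\bar h$. The Markov property then gives $\mathbb E\Delta^2=2\mathbb E\int_0^\Delta(\Delta-t)\,dt\le2\bar hh=\mathcal O(h^2)$.

### B. Power at fixed $L$

Let $e_k=\mathbb E\hat m_k^2=\mathbb E[\hat m_kw_{t_k}]$. Conditioning on the full history up to $t_k$ and using reflection symmetry, the mean work between $t_k$ and $t_{k+1}$ is $(a_1/2-a_2/4)e_k$, where

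$$a_1=\mathbb E\int_0^\Delta e^{-\mu t}\,\frac{w_0w_t}{\sigma^2}\,dt,\qquad a_2=\mathbb E\int_0^\Delta e^{-2\mu t}dt. \tag{S17}$$

The probability of a switch before the exit is at most the mean number of switches, $\mu h/2$. Using $1-e^{-v}\le v$ and the Cauchy-Schwarz inequality,

$$|a_1-h|\le\tfrac\mu2\mathbb E\Delta^2+2\sqrt{\tfrac{\mu h}2\,\mathbb E\Delta^2},\qquad|a_2-h|\le\mu\,\mathbb E\Delta^2. \tag{S18}$$

Both errors are $o(h)$ as $L\to0$.

By symmetry, $w_{t_1}$ is uniform on $\pm\sigma$, so the process restarted at $t_1$ has the original law. Discarding the first exit shows that $e_{k+1}\ge e_k$. Thus $e_k$ increases to a limit $e_\infty\le\sigma^2$.

The integrand $-F(w+F)$ of the mean work is bounded, and $\mathbb E|t_{\lfloor T/h\rfloor}-T|=\mathcal O(\sqrt T)$. Summing over intervals and letting $T\to\infty$ gives

$$P_L=\frac{a_1/2-a_2/4}{h}\,e_\infty=\left[\tfrac14+o(1)\right]e_\infty. \tag{S19}$$

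### C. The limit $L\to0$

Let $k(s)=\lfloor s/h\rfloor$. The time $t_{k(s)}$ has mean $s+\mathcal O(h)$ and variance $\mathcal O(h)$, so it converges to $s$ in probability.

Fix times $s_1,\dots,s_p\le t$ and a bounded continuous function $\Phi=\Phi(y_{s_1},\dots,y_{s_p})$. Let $\Phi_L$ be the same function evaluated at the times $t_{k(s_i)}$. It depends only on the first $k(t)$ exits. Since conditional expectation minimises the mean-square error,

$$e_\infty\ge e_{k(t)}\ge2\mathbb E[w_{t_{k(t)}}\Phi_L]-\mathbb E\Phi_L^2\;\xrightarrow{L\to0}\;2\mathbb E[w_t\Phi]-\mathbb E\Phi^2. \tag{S20}$$

The limit follows from bounded convergence, because $y$ is continuous and $w$ is almost surely continuous at $t$.

Such functions $\Phi$ are dense among square-integrable functionals of $\{y\}_0^t$, so the supremum of the right-hand side is $\mathbb Em_t^2$. Letting $t\to\infty$ and using Eqs. (6) and (S19) gives $\liminf_{L\to0}P_L\ge P^*_{\rm RnT}$. Equation (3) gives $P_L\le P^*_{\rm RnT}$ for every $L$. Hence $P_L\to P^*_{\rm RnT}$ at every Péclet number.
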